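\documentclass[reqno,11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bP}{\mathbf P}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bW}{\mathbf W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\NS}{\mathbf{NS}}
\newcommand{\sm}{\sqrt{\mu_0}}
\newcommand{\tU}{\widetilde U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ini}{\mathrm{in}}
\DeclareMathOperator{\re}{Re}
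\DeclareMathOperator{\dv}{div}

\begin{document}
\title{A short proof of the Prandtl limit of the Boltzmann equation near a shear flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim and Nguyen derived the Prandtl expansion around a shear flow from the
Boltzmann equation with diffuse reflection, in the regime $\eps\sim\kappa^N$,
$N\gg1$, where $\eps$ is the Mach number and $1/\kappa$ the Reynolds number.
We give a short, self-contained proof. It applies to expansions of any order
$N\ge3$ and to all $\eps\le\kappa^2$, and it needs no analyticity in time.
We linearize at the global Maxwellian and treat one tangential Fourier mode at
a time. A weighted energy controls the shear, and a one-dimensional interaction
identity controls the nonlinearity. The proof uses no Knudsen layers, commutator
estimates, averaging lemmas or estimates on time derivatives of the remainder.
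\end{abstract}

\tableofcontents

\section{Introduction}

We study the Boltzmann equation
\begin{equation}\label{BE}
\pt_tF+\frac1\eps\,\xi\cdot\nabla_xF=\frac1{\kappa\eps^2}Q(F,F),
\qquad x=(x_\parallel,x_3)\in\Omega=\T^2\times\R_+,\quad \xi\in\R^3,
\end{equation}
with diffuse reflection at the wall,
\begin{equation}\label{BC}
F=c_\mu\mu_0(\xi)\int_{\xi_{\star3}<0}F(t,x,\xi_\star)\,|\xi_{\star3}|\,d\xi_\star
\qquad\text{for }x_3=0,\ \xi_3>0 .
\end{equation}
Here $\T=\R/2\pi\mathbb Z$, $\mu_0=(2\pi)^{-3/2}e^{-|\xi|^2/2}$ and
$c_\mu=\sqrt{2\pi}$. The collisions are those of hard spheres:
\[
Q(F,G)=\frac12\iint_{\R^3\times\mathbb S^2}|(\xi-\xi_\star)\cdot\omega|\,
\big(F'G'_\star+G'F'_\star-FG_\star-GF_\star\big)\,d\omega\,d\xi_\star ,
\]
where primes and stars indicate evaluation at $\xi_\star$,
$\xi'=\xi-((\xi-\xi_\star)\cdot\omega)\omega$ and $\xi'_\star=\xi+\xi_\star-\xi'$.

For fixed $\kappa$, the limit $\eps\to0$ leads to the incompressible
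Navier--Stokes equations with viscosity $\eta_0\kappa$, where $\eta_0$ is the
constant in \eqref{burnett}; see \cite{BGL,GSR,EGKM}. If $\kappa\to0$ as well and
there is no wall, it leads to the Euler equations \cite{DEL,SR}.

A no-slip wall adds Prandtl's boundary layer, of thickness
$h=\sqrt{\eta_0\kappa}$. For the Navier--Stokes equations, the Prandtl expansion
is valid for analytic data \cite{SC} and, around suitable shear flows, for Gevrey
data \cite{GMM}. It can fail in Sobolev spaces \cite{Gre}. The obstruction is the
velocity gradient, of size $\kappa^{-1/2}$, which lets errors grow like
$e^{Ct/\sqrt\kappa}$.

The same growth appears for \eqref{BE}--\eqref{BC}. Jang and Kim \cite{JK}
overcame it by expanding around an exact Navier--Stokes solution and taking $\eps$
exponentially small. Kim and Nguyen \cite{KN} reached the algebraic regime
$\eps\sim\kappa^N$, $N\gg1$, for Prandtl expansions whose leading term is a shear
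flow. They linearize at a local Maxwellian and combine $L^2$, $L^3$, $L^6$ and
$L^\infty$ estimates in spaces of functions analytic in $(t,x_\parallel)$.
Jiang, Wang, Wu and Zhang \cite{JWWZ} then treated shear flows with Maxwell
reflection and general cutoff kernels, without analyticity in time. They also
linearize at a local Maxwellian, and they construct fourteen orders of interior,
Prandtl and Knudsen terms. Their theorem concerns $\kappa=\eps$, a case not
covered here, and they outline the extension to other powers.

Our aim is a short proof of the theorem of \cite{KN}. The fluid velocity is
\begin{equation}\label{U}
U=\sum_{i=0}^Nh^i\Big(U_e^i(t,x)+U_p^i\big(t,x_\parallel,\tfrac{x_3}h\big)\Big),
\qquad U_e^0=(u_e^0(t,x_3),0),\quad U_p^0=(u_p^0(t,z),0),
\end{equation}
where $U_e^i$ and $U_p^i$ are Euler and Prandtl profiles, analytic in
$x_\parallel$. As in \cite{KN}, the profiles are given; Definition \ref{def}
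lists what we use about them. Put $\mu=\mu_0(\xi-\eps U)$. We write $\hat f_k$,
$k\in\mathbb Z^2$, for Fourier coefficients in $x_\parallel$, and
$\la k\ra=1+|k|$. Let $Z$ be the space of Borel functions on $[0,\infty)$ with
finite norm $\|\phi\|_Z=\|\phi\|_{L^2}+\sup|\phi|$.

\begin{theorem}\label{main}
Let $N\ge3$, and let $U$ be a Prandtl expansion of order $N$ around a shear flow,
with parameters $T_0,\tau_0$ as in Definition \ref{def}. There are
$T\in(0,T_0]$, $\kappa_0>0$ and $C$, depending only on the profiles, with the
following property. Let $0<\kappa\le\kappa_0$ and $0<\eps\le\kappa^2$. Let
$F_\ini=\mu|_{t=0}+\eps\sm f_\ini$, where $f_\ini$ is real and
\[
\delta:=\sum_ke^{\tau_0\la k\ra}\sup_\xi e^{|\xi|}
\|\hat f_{\ini,k}(\cdot,\xi)\|_Z\le\kappa^{3/2}.
\]
Then \eqref{BE}--\eqref{BC} has a mild solution $F$ on $[0,T]$ with initial value
$F_\ini$, and
\begin{equation}\label{rate}
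\sup_{0\le t\le T}\frac1\eps\Big\|\frac{F-\mu}{\sqrt\mu}\Big\|_{L^2(\Omega\times\R^3)}
\le C\big(\sqrt{\eps\kappa}+\kappa^{N/2}+\delta\big).
\end{equation}
If $F_\ini\ge0$, then $F\ge0$.
\end{theorem}

A mild solution is one that satisfies the equation integrated along
characteristics. The choice $f_\ini=0$, $\eps\sim\kappa^N$ gives
\cite[Theorem 1.1]{KN} for every $N\ge3$, with the rate $\kappa^{N/2}$. The size
of $\eps$ need not be tied to the order of the expansion, and $F_\ini$ need not
satisfy any compatibility condition. The only results we quote are the classical
properties of the collision operator stated in Section \ref{prelim}.

\subsection*{Ideas of the proof}

We write $F=\mu_0+\eps\sm\,(G_a+g)$, where $G_a$ is a two-term Hilbert expansion
as in \cite{JK,KN}. Let $V(t,x_3)$ be the shear part of $U$. We keep only $V$ in
the linear operator, since $U-V=O(\sqrt\kappa)$ is small enough to be a
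perturbation. The tangential Fourier modes then decouple, and each solves a linear
problem on the half-line. They are summed in the Wiener algebra with a shrinking
radius of analyticity. For the Boltzmann equation, the Wiener algebra was used in
\cite{DLSS}, and with diffuse walls in \cite{CDZ,CCD}. Each mode needs three
estimates.

\emph{The $L^2$ estimate.} Since \cite{Caf,DEL}, the usual way to absorb a
background flow has been to linearize at its local Maxwellian. We keep the global
Maxwellian and put a weight $w$ in the energy instead. The weight is
$1-\eps V\cdot\xi$, cut off at large velocities. It is bounded, so the energy
estimate closes without help from an $L^\infty$ bound. One singular term remains,
$\int\pt_3V\cdot b_\parallel\bar b_3$, where $b$ is the momentum of $g$. Trading it
for a tangential derivative by conservation of mass is the key idea of \cite{KN}.
Removing the resulting time derivative by conservation of momentum is due to
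\cite{JWWZ}. We use both ideas, in the form of a correction to the energy.

\emph{The $L^\infty$ estimate.} This follows Guo's $L^2$--$L^\infty$ method
\cite{Guo}. On the half-line the change of variables has an integrable
singularity, so Duhamel's formula need not be iterated.

\emph{The $L^4$ estimate.} Without a Knudsen layer, $g$ is only known to be
$O(\sqrt{\eps\kappa})$ in $L^2$, hence $O(1)$ in $L^\infty$. This is too weak for
the nonlinear term. In \cite{KN}, following \cite{EGKM,JK}, the gap is closed by
$L^6$ and $L^3$ bounds, which require control of $\pt_tg$ and an averaging lemma.
We apply to $|g|^2$ the one-dimensional interaction functional of Tartar, Bony
\cite{Bony} and Cercignani \cite{Cer}; see \cite{Wyn} for its history and
\cite{PV} for a dispersive analogue. One integration by parts gives a space-time
$L^4$ bound that loses a power of $\kappa$ but no power of $\eps$.

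A contraction argument then finishes the proof.

\section{Analysis of the Euler and Prandtl equations}

\subsection{The profiles and their analytic norms}

Let $z=x_3/h$ and
$\NS(U,p)=\pt_tU+U\cdot\nabla U+\nabla p-h^2\Delta U$. We split each profile as
$U^i=(u^i,v^i)\in\R^2\times\R$. The pressure
$p=\sum_{i=0}^Nh^i(p_e^i(t,x)+p_p^i(t,x_\parallel,z))$ is normalized to vanish at
$x_3=\infty$. We write $U^e=\sum h^iU_e^i$ and $p^e=\sum h^ip_e^i$ for the outer
parts.

\begin{definition}\label{def}
The field \eqref{U} is a \emph{Prandtl expansion of order $N$ around a shear
flow} if its profiles are independent of $\eps$ and $\kappa$ and satisfy the
following on some interval $[0,T_0]$.
\begin{enumerate}
\item[(i)] $\dv U_e^i=0$ and $U_e^i|_{x_3=0}+U_p^i|_{z=0}=0$ for $0\le i\le N$,
and $\nabla_\parallel\cdot u_p^{i-1}+\pt_zv_p^i=0$ for $1\le i\le N$.
\item[(ii)] The Euler and Prandtl equations of every order $m<N$ hold. That is,
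the coefficient of $h^m$ vanishes in $\NS(U^e,p^e)$ at fixed $x_3$, and in the
Taylor expansion of $\NS(U,p)-\NS(U^e,p^e)$ at fixed $z$.
\item[(iii)] There is $\tau_0>0$ such that every Euler profile $\phi$ and every
Prandtl profile $\psi$, velocity or pressure, satisfies
\[
\|\pt_t^i\pt_3^j\hat\phi_k(t)\|_Z+\|(1+z)^{N+1}\pt_t^i\pt_z^j\hat\psi_k(t)\|_Z
\le Ce^{-2\tau_0|k|}\qquad(i\le1,\ i+j\le N+1).
\]
\end{enumerate}
\end{definition}

These are the expansions of \cite[Section 2]{KN}. Condition (iii) expresses
analyticity in $x_\parallel$, finite smoothness in the other variables, and decay
of the layer. In that section the normal velocity also carries a term
$h^{N+1}v_p^{N+1}$. Adding it to $U$ changes nothing below, because $\mu$ enters
the proof only through the bound $\|\tU-U\|_\cA\lesssim h^N$ of Lemma \ref{fluid}.

We measure fluid quantities in the norm
\[
\|\phi\|_\cA=\sum_ke^{\tau_0\la k\ra}\sup_{0\le t\le T_0}\|\hat\phi_k(t)\|_Z .
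\]
Since $Z$ is an algebra and $\la k+k'\ra\le\la k\ra+\la k'\ra$, we have
$\|\phi\psi\|_\cA\le\|\phi\|_\cA\|\psi\|_\cA$. For $h\le1$, the substitution
$z=x_3/h$ does not increase this norm. Throughout the paper $\kappa$ is small and
$\eps\le\kappa^2$. The constants $c$, $C$ and those implicit in $\lesssim$ depend
only on the profiles.

Let $V=U_e^0(t,x_3)+U_p^0(t,x_3/h)$ and $q=h^{-1}\pt_zu_p^0(t,x_3/h)$. By (i),
(iii) and scaling,
\begin{equation}\label{shear}
\begin{gathered}
V|_{x_3=0}=0,\qquad \|V\|_Z+|\pt_tV|+|\pt_3V-(q,0)|\lesssim1,\\
\|\sqrt{x_3}\,q\|_{L^2}+\|\sqrt{x_3}\,\pt_tq\|_{L^2}\lesssim1,\qquad
|q|+\|\sqrt{x_3}\,\pt_3q\|_{L^2}\lesssim\kappa^{-1/2}.
\end{gathered}
\end{equation}

\subsection{The approximate Navier--Stokes solution}

\begin{lemma}\label{fluid}
There is a field $\tU$ with $\dv\tU=0$ and $\tU|_{x_3=0}=0$ such that
\begin{gather}
\|\tU-U\|_\cA+\|\NS(\tU,p)\|_\cA\lesssim h^N,\qquad \|\tU-V\|_\cA\lesssim h,
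\label{fl1}\\
\|(\tU,\pt_t\tU,p,\pt_tp)\|_\cA+h\|(\nabla\tU,\pt_t\nabla\tU,\nabla p)\|_\cA
+h^2\|\nabla^2\tU\|_\cA\lesssim1.\label{fl2}
\end{gather}
\end{lemma}

\begin{proof}
By (i), $U$ vanishes on the wall and $\dv U=h^N\nabla_\parallel\cdot u_p^N$. Put
$\beta=u_p^N|_{z=0}$ and
\[
\tU=U+U',\qquad
U'=h^N\big((1-z)e^{-z}\beta-u_p^N,\ -hze^{-z}\nabla_\parallel\cdot\beta\big).
\]
Then $\tU$ is divergence free and vanishes on the wall. All the bounds except the
one on $\NS(\tU,p)$ follow at once from (iii). Since $\tU_3=O(h)$ and
$U'_3=O(h^{N+1})$,
\[
\NS(\tU,p)-\NS(U,p)=\pt_tU'-h^2\Delta U'+\tU\cdot\nabla U'+U'\cdot\nabla U
=O(h^N)\quad\text{in }\cA .
\]
By (ii), the polynomial $\NS(U^e,p^e)$ in $h$ is also $O(h^N)$ in $\cA$.

Finally, $\NS(U,p)-\NS(U^e,p^e)$ is a finite sum of terms
$h^j\psi(t,x_\parallel,z)\phi(t,x_\parallel,hz)$ with $j\ge-1$. Here $\psi$ is a
product of one or two Prandtl profiles or their derivatives, and $\phi$ is $1$, an
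Euler profile, or a first derivative of one; the last case occurs only for
$j\ge0$. Terms with $j\ge N$ are $O(h^N)$. In the others, expand $\phi$ at $x_3=0$
to order $N-j-1$. The Taylor polynomials cancel in the sum, by (ii). Each
remainder has norm at most $h^N\|z^{N-j}\psi\|_\cA\|\pt_3^{N-j}\phi\|_\cA$, which
is $O(h^N)$ by (iii).
\end{proof}

\section{Analysis of the Boltzmann equation}

\subsection{Preliminaries}\label{prelim}

Define $\Gamma(f,g)=\mu_0^{-1/2}Q(\sm f,\sm g)$ and $Lf=-2\Gamma(\sm,f)$, and let
$\Gamma=\Gamma_+-\Gamma_-$ be the splitting into gain and loss. We write
$\la f,g\ra=\int f\bar g\,d\xi$. Let $\bP$ be the orthogonal projection onto the
span of $\sm$, $\xi\sm$, $|\xi|^2\sm$, and let $f^\perp=f-\bP f$. The norms
$|f|_2$, $|f|_\nu$, $|f|_{1/\nu}$ are those of $L^2(d\xi)$, $L^2(\nu\,d\xi)$,
$L^2(\nu^{-1}d\xi)$, where $\nu$ is the collision frequency.

We use the following classical facts \cite{Grad}, \cite[Chapter 7]{CIP}. One has
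$\bP\Gamma=0$. The operator $L$ is symmetric, commutes with orthogonal changes of
$\xi$, vanishes on the range of $\bP$, and satisfies
\begin{equation}\label{gap}
\la Lf,f\ra\ge c|f^\perp|_\nu^2 .
\end{equation}
Moreover $L=\nu-K$, where $\nu(\xi)$ is comparable to $1+|\xi|$. Both $K$ and its
gain part $2\Gamma_+(\sm,\cdot)$ are integral operators with kernels bounded by
\begin{equation}\label{kernel}
C|\xi-\xi_\star|^{-1}e^{-c|\xi-\xi_\star|^2}.
\end{equation}

Let $\hat A_{ij}=(\xi_i\xi_j-\frac13\delta_{ij}|\xi|^2)\sm$. By \eqref{gap} there
is a unique $A_{ij}\in L^2(\nu\,d\xi)$ with $LA_{ij}=\hat A_{ij}$ and
$\bP A_{ij}=0$. By isotropy $A_{ij}$ is even in $\xi$, and for a constant
$\eta_0>0$,
\begin{equation}\label{burnett}
\la A_{ij},\xi_l\xi_m\sm\ra
=\eta_0\big(\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl}-\tfrac23\delta_{ij}\delta_{lm}\big).
\end{equation}
The next lemma is standard; it is proved in the appendix.

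\begin{lemma}\label{coll}
\textup{(a)} $|\Gamma(f,g)|_{1/\nu}\lesssim|f|_\nu|g|_\nu$ and
$|Lf|_{1/\nu}\lesssim|f^\perp|_\nu$.

\textup{(b)} $\Gamma_\pm(e^{-|\cdot|},e^{-|\cdot|})\lesssim\nu e^{-|\xi|}$, and
$|A_{ij}|\lesssim e^{-|\xi|}$.

\textup{(c)} If $u\in\R^3$ and $f=\bP f$, then
$2\Gamma(u\cdot\xi\sm,f)=L(u\cdot\xi f)$.
\end{lemma}

\subsection{Analytic function spaces}

Let $\Lambda\ge1$ be a parameter with $\Lambda\eps^2\le1$; no constant below
depends on it. Put
\[
\tau(t)=\tau_0-\Lambda t,\qquad T=\min\{1,T_0,\tau_0/\Lambda\}.
\]
Let $f(t,x_3,\xi)$ be a Borel function with $0\le t\le T$. We write $\|f\|$,
$\|f\|_\nu$, $\|f\|_{1/\nu}$ for the $L^2(dx_3)$ norms of $|f|_2$, $|f|_\nu$,
$|f|_{1/\nu}$ at a fixed time. We write $\|f\|_{L^2_\nu}$, $\|f\|_{L^4_\nu}$,
$\|f\|_{L^2_{1/\nu}}$ for the corresponding $L^2$ and $L^4$ norms in $(t,x_3)$.
Set
\begin{align*}
\|f\|_Y&=\sup_{t,\xi}e^{|\xi|}\|f(t,\cdot,\xi)\|_Z,\\
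\|f\|_X&=\sup_t\|f\|+\Lambda^{1/2}\|f\|_{L^2_\nu}+\kappa^{1/4}\|f\|_{L^4_\nu}+\eps\|f\|_Y,\\
\|f\|_W&=\kappa^{-1/2}\|f\|_{L^2_{1/\nu}}+\eps^2\|f/\nu\|_Y .
\end{align*}
For fixed parameters, $X$ and $Y$ are equivalent complete norms. For a function
that also depends on $x_\parallel$, put
\[
f_k=e^{\tau(t)\la k\ra}\hat f_k,\qquad \|f\|_\bX=\sum_k\|f_k\|_X,
\]
and define $\bY$ and $\bW$ in the same way. In $Y$ and $\bY$, initial data are
measured at $t=0$, and for boundary data the $Z$ norm is replaced by the modulus.

Minkowski's inequality, \eqref{kernel} and Lemma \ref{coll}(b) give
\begin{equation}\label{Ybounds}
\|Kf\|_Y\lesssim\|f\|_Y,\qquad \|\Gamma(f,g)/\nu\|_Y\lesssim\|f\|_Y\|g\|_Y,
\qquad \|f\|_W\lesssim\kappa^{-1/2}\|f/\nu\|_Y .
\end{equation}

\begin{lemma}\label{bil}
The bounds \eqref{Ybounds} also hold in $\bY$ and $\bW$, and
\[
\|\Gamma(f,g)\|_\bW\lesssim\kappa^{-1}\|f\|_\bX\|g\|_\bX,\qquad
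\|\Gamma(f,g)\|_\bW\lesssim(\kappa\Lambda)^{-1/2}\|f\|_\bY\|g\|_\bX .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{coll}(a), $\|\Gamma(f,g)\|_{L^2_{1/\nu}}$ is bounded both by
$C\|f\|_{L^4_\nu}\|g\|_{L^4_\nu}$ and by $C\|f\|_Y\|g\|_{L^2_\nu}$. With
\eqref{Ybounds} and $\eps\le\Lambda^{-1/2}$, this proves the two inequalities for
functions of $(t,x_3,\xi)$. Since $\tau\ge0$, the mode $\Gamma(f,g)_k$ is the sum
over $k'$ of $\Gamma(f_{k'},g_{k-k'})$ times functions of $t$ with values in
$(0,1]$. Now sum over $k$.
\end{proof}

\subsection{The remainder equation}

Define $G_V=V\cdot\xi\sm$ and $G_a=G_1+\eps G_2$, where
\[
G_1=\tU\cdot\xi\sm,\qquad
G_2=\Big(\tfrac12(\tU\cdot\xi)^2-\tfrac12|\tU|^2+p\Big)\sm-\kappa\sum_{i,j}\pt_i\tU_jA_{ij}.
\]
We introduce $g$ and $g_\mu$ by
\begin{equation}\label{ansatz}
F=\mu_0+\eps\sm\,(G_a+g),\qquad \mu=\mu_0+\eps\sm\,(G_a+g_\mu).
\end{equation}
We also set
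\[
\cL g=Lg-2\eps\Gamma(G_V,g),\qquad
\bP_\gamma g=c_\mu\sm\int_{\xi_{\star3}<0}(\sm\,g)(\xi_\star)\big|_{x_3=0}\,|\xi_{\star3}|\,d\xi_\star .
\]

\begin{proposition}\label{rem}
The function $F$ solves \eqref{BE}--\eqref{BC} if and only if
\begin{equation}\label{geq}
\begin{gathered}
\pt_tg+\frac1\eps\xi\cdot\nabla_xg+\frac1{\kappa\eps^2}\cL g
=S+\frac1{\kappa\eps}\big(J_a+2\Gamma(G_a-G_V,g)+\Gamma(g,g)\big),\\
g=\bP_\gamma g+r\qquad\text{for }x_3=0,\ \xi_3>0 .
\end{gathered}
\end{equation}
Here $\bP J_a=0$, $\int_{\xi_3>0}r\sm\,\xi_3\,d\xi=0$, and
\begin{equation}\label{errors}
\|S\|_\bY+\|J_a\|_\bW+\eps^{-1/2}\|r\|_\bY+\|g_\mu\|_\bY\lesssim\sqrt{\eps\kappa}+\kappa^{N/2},
\qquad \|G_a-G_V\|_\bY\lesssim\sqrt\kappa .
\end{equation}
\end{proposition}

\begin{proof}
For $G=G_a+g$, equations \eqref{BE}--\eqref{BC} read
\[
\pt_tG+\frac1\eps\xi\cdot\nabla G+\frac1{\kappa\eps^2}LG=\frac1{\kappa\eps}\Gamma(G,G),
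\qquad G=\bP_\gamma G\quad\text{for }x_3=0,\ \xi_3>0.
\]
Lemma \ref{coll}(c) and $\dv\tU=0$ give
$LG_2=\Gamma(G_1,G_1)-\kappa\,\xi\cdot\nabla G_1$. Hence the terms of order
$\eps^{-1}$ cancel when $G_a$ is inserted. Since $G_2$ is even in $\xi$,
\eqref{burnett} gives
\[
\bP(\xi\cdot\nabla G_2)
=\dv\big(\tU\otimes\tU+p\,\mathrm{Id}-h^2(\nabla\tU+\nabla\tU^T)\big)\cdot\xi\sm .
\]
So $\pt_tG_1+\bP(\xi\cdot\nabla G_2)=\NS(\tU,p)\cdot\xi\sm$, and \eqref{geq} holds
with
\begin{gather*}
S=-\NS(\tU,p)\cdot\xi\sm-\eps\pt_tG_2,\qquad r=(\bP_\gamma G_a-G_a)|_{x_3=0},\\
J_a=2\eps\Gamma(G_1,G_2)+\eps^2\Gamma(G_2,G_2)-\kappa\eps(\xi\cdot\nabla G_2)^\perp .
\end{gather*}
By \eqref{fl2} and Lemma \ref{coll}(b), the functions $G_1$, $G_2$, $\pt_tG_2$
and $\sqrt\kappa\,\nabla G_2$ are bounded in $\bY$. Therefore
$\|S\|_\bY\lesssim h^N+\eps$, $\|G_a-G_V\|_\bY\lesssim h+\eps$ and
$\|J_a/\nu\|_\bY\lesssim\eps$. The last bound gives
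$\|J_a\|_\bW\lesssim\eps\kappa^{-1/2}\le\sqrt{\eps\kappa}$.

On the wall, $G_a=\eps p\sm-\eps\kappa\sum\pt_i\tU_jA_{ij}$. The first term is
fixed by $\bP_\gamma$, so $\|r\|_\bY\lesssim\eps\sqrt\kappa$. Also $G_a$ is even in
$\xi$ there, so
$\int_{\xi_3>0}r\sm\,\xi_3\,d\xi=-\int_{\R^3}G_a\sm\,\xi_3\,d\xi=0$.

Finally, $\mu=\mu_0e^{\eps\psi}$ with $\psi=U\cdot\xi-\frac\eps2|U|^2$. The algebra
property of $\cA$ gives, for $n\ge1$,
\[
\|\psi^n\sm\|_\bY\le C^n\sup_\xi(1+|\xi|)^ne^{|\xi|}\sm\lesssim C^nn! .
\]
Summing the exponential series, we get $G_a+g_\mu=U\cdot\xi\sm+O(\eps)$ in $\bY$.
By \eqref{fl1}, $\|g_\mu\|_\bY\lesssim\eps+h^N$.
\end{proof}

\subsection{The equation for one Fourier mode}

Fix $k\in\mathbb Z^2$ and put $\lambda=\Lambda\la k\ra$. Since $V$ does not depend
on $x_\parallel$, the mode $g_k$ of \eqref{geq} solves a problem of the form
\begin{equation}\label{mode}
\begin{gathered}
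(\pt_t+\lambda)g+\frac1\eps(\xi_3\pt_3+ik\cdot\xi_\parallel)g+\frac1{\kappa\eps^2}\cL g
=S+\frac1{\kappa\eps}J,\\
g|_{t=0}=g_\ini,\qquad g=\bP_\gamma g+r\quad\text{for }x_3=0,\ \xi_3>0 .
\end{gathered}
\end{equation}
In the rest of this section, $g$, $S$, $J$, $r$ and $g_\ini$ are complex-valued
and independent of $x_\parallel$.

\begin{theorem}\label{linear}
There is $\Lambda_0$, depending only on the profiles, such that the following
holds for $\Lambda\ge\Lambda_0$. Assume that $\bP J=0$,
$\int_{\xi_3>0}r\sm\,\xi_3\,d\xi=0$, and
\[
M:=\|g_\ini\|_Y+\eps^{-1/2}\|r\|_Y+\|S\|_Y+\|J\|_W<\infty .
\]
Then \eqref{mode} has a unique mild solution in $Y$, and $\|g\|_X\lesssim M$
uniformly in $k$.
\end{theorem}

We construct the solution here. The estimate is the sum of Propositions
\ref{L2}, \ref{Linf} and \ref{L4}.

\begin{proof}[Existence and uniqueness]
Write the equation as
\begin{gather*}
\kappa\eps^2(\pt_t+\lambda)g+\kappa\eps(\xi_3\pt_3+ik\cdot\xi_\parallel)g+\nu g=f,\\
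f=Kg+H,\qquad H=2\eps\Gamma(G_V,g)+\kappa\eps^2S+\eps J .
\end{gather*}
For a given $f$, integration along characteristics solves this explicitly. A
backward characteristic with $\xi_3\le0$ never meets the wall. These velocities
determine $\bP_\gamma g$, which then determines $g$ for $\xi_3>0$. Extend all
functions by zero to $t<0$ and to $x_3<0$. The terms containing $\lambda$ and $k$
contribute factors of modulus at most one, so
\begin{equation}\label{duh}
|g|\le\mathcal T|f|+\Big|g_\ini\Big(x_3-\frac{t\xi_3}\eps,\xi\Big)\Big|
+\mathbf 1_{\xi_3>0}\,e^{-\frac{\nu x_3}{\kappa\eps\xi_3}}
\Big|(\bP_\gamma g+r)\Big(t-\frac{\eps x_3}{\xi_3},\xi\Big)\Big|,
\end{equation}
where
\[
\mathcal Tf(t,x_3,\xi)=\int_0^\infty e^{-\nu s}f(t-\kappa\eps^2s,\,x_3-\kappa\eps s\xi_3,\,\xi)\,ds .
\]
We have $\|\mathcal Tf\|_Y\le\|f/\nu\|_Y$. The exponential in \eqref{duh} is
bounded in $Z$, and
\begin{equation}\label{wall}
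\|\bP_\gamma g\|_Y\lesssim\sup_t\big|\mathbf 1_{\xi_3<0}\,g(t,0,\cdot)\big|_2 .
\end{equation}
Using \eqref{duh} first for $\xi_3<0$ and then for all $\xi$, we obtain
\begin{equation}\label{transport}
\|g\|_Y\lesssim\|f/\nu\|_Y+\|g_\ini\|_Y+\|r\|_Y .
\end{equation}
Multiplying the unknown by $e^{-nt/(\kappa\eps^2)}$ replaces $\nu$ by $\nu+n$, and
\eqref{transport} holds with $\nu+n$ and the same constant. By \eqref{Ybounds},
\[
\big\|(Kg+2\eps\Gamma(G_V,g))/(\nu+n)\big\|_Y\lesssim(n^{-1}+\eps)\|g\|_Y .
\]
For large $n$, the contraction principle gives a unique solution in $Y$.
\end{proof}

The solution is Lipschitz along characteristics, and its derivative along them
lies in $\nu Y$. Green's formula therefore applies to $g$ and to $|g|^2$, with
Lipschitz test functions, and the result may be integrated in $\xi$. This
justifies the computations below. The test functions $q\Phi$ and $R$ used there
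are Lipschitz, by the balance laws that they satisfy.

\subsection{The $L^2$ estimate}

\begin{proposition}\label{L2}
If $\Lambda_0$ is large enough, then
\[
\sup_t\|g\|^2+\lambda\int_0^T\|g\|^2\,dt+\eps^{-2}\|g^\perp\|_{L^2_\nu}^2\lesssim M^2 .
\]
In particular $\Lambda^{1/2}\|g\|_{L^2_\nu}\lesssim M$.
\end{proposition}

\begin{proof}
\emph{Step 1: coercivity.} Define
\[
\zeta=\xi\,\mathbf 1_{|\xi|\le\kappa^{-1/2}},\qquad w=1-\eps V\cdot\zeta,\qquad
m=(wg)^\perp,\qquad D=\frac{\|m\|_\nu}{\eps\sqrt\kappa}.
\]
Then $|w-1|\lesssim\eps\kappa^{-1/2}\le\kappa^{3/2}$, $w=1$ on the wall, and
$|\zeta-\xi|\le\sqrt\kappa\,|\xi|^2$. We have
$g^\perp=m+\eps(V\cdot\zeta g)^\perp$ and
$|\zeta g|_\nu\lesssim\kappa^{-1/2}|g^\perp|_\nu+|g|_2$. Absorbing the small term
gives
\begin{equation}\label{perp}
|g^\perp|_\nu\lesssim|m|_\nu+\eps|g|_2,\qquad\text{hence}\qquad
\|g^\perp\|_\nu\lesssim\eps(D+\|g\|).
\end{equation}
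By Lemma \ref{coll}(c), $2\Gamma(G_V,\bP g)=L(V\cdot\xi\,\bP g)$. Since
$Lm=Lg-\eps L(V\cdot\zeta g)$, it follows that
\[
\cL g-Lm=\eps L(V\cdot\zeta g^\perp)+\eps L\big(V\cdot(\zeta-\xi)\bP g\big)-2\eps\Gamma(G_V,g^\perp).
\]
By Lemma \ref{coll}(a), \eqref{perp} and $\eps\le\kappa^2$, the right side is at
most $C\kappa^{3/2}|m|_\nu+C\eps\sqrt\kappa\,|g|_2$ in the norm $|\cdot|_{1/\nu}$.
Since $\bP\cL g=0$, \eqref{gap} yields
\begin{equation}\label{coer}
\re\la\cL g,wg\ra=\re\la\cL g,m\ra\ge c|m|_\nu^2-C\kappa\eps^2|g|_2^2 .
\end{equation}

\emph{Step 2: the weighted energy.} Let $E_0=\frac12\iint w|g|^2\,d\xi\,dx_3$.
Multiply \eqref{mode} by $w\bar g$, integrate, and take real parts. The term
containing $k$ drops out. Using \eqref{coer} and $\la J,wg\ra=\la J,m\ra$, we find
\begin{align*}
\Big(\frac d{dt}+2\lambda\Big)E_0+cD^2
\le{}&\frac1{2\eps}\int\xi_3|g(t,0,\xi)|^2d\xi
-\frac12\iint(\eps\pt_tV+\xi_3\pt_3V)\cdot\zeta\,|g|^2\,d\xi\,dx_3\\
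&+C\|g\|^2+C\|S\|^2+\kappa^{-1/2}\|J\|_{1/\nu}D .
\end{align*}
In $L^2(\{\xi_3>0\},\xi_3\,d\xi)$, the function $r$ is orthogonal to
$\bP_\gamma g$. By the Cauchy--Schwarz inequality,
$\int_{\xi_3>0}\xi_3|\bP_\gamma g|^2\le\int_{\xi_3<0}|\xi_3||g(t,0,\xi)|^2$. So the
boundary term is at most $C\eps^{-1}\|r\|_Y^2$.

Consider the second term. The part containing $\pt_tV$ is $O(\|g\|^2)$. In the
other part $|\xi_3\pt_3V\cdot\zeta|\lesssim\nu/\kappa$, so by \eqref{perp} we may
replace $g$ by $\bP g$ at the cost of
\[
C\kappa^{-1}\|g^\perp\|_\nu\|g\|_\nu\lesssim\kappa(D+\|g\|)^2 .
\]
We may then replace $\zeta$ by $\xi$, and $\pt_3V$ by $(q,0)$, at the cost of
$C\|g\|^2$. Put $a=\la g,\sm\ra$ and $b=\la g,\xi\sm\ra$. By parity,
$\frac12\int\xi_3\xi_\parallel|\bP g|^2d\xi=\re(b_\parallel\bar b_3)$. Hence
\begin{equation}\label{E0}
\Big(\frac d{dt}+2\lambda\Big)E_0+cD^2
\le-\re\int q\cdot b_\parallel\bar b_3\,dx_3+C\|g\|^2+C\mathcal S,
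\end{equation}
where $\mathcal S=\eps^{-1}\|r\|_Y^2+\|S\|^2+\kappa^{-1}\|J\|_{1/\nu}^2$. Note that
$\int_0^T\mathcal S\,dt\lesssim M^2$.

\emph{Step 3: conservation laws.} Let
$\Pi=\la g,\xi_3\xi_\parallel\sm\ra=\la g^\perp,\xi_3\xi_\parallel\sm\ra$. Since
$\bP\cL g=\bP J=0$, the moments of \eqref{mode} are
\[
\eps(\pt_t+\lambda)a+\pt_3b_3=\sigma_0,\qquad
\eps(\pt_t+\lambda)b_\parallel+\pt_3\Pi=\sigma_\parallel,\qquad
\|(\sigma_0,\sigma_\parallel)\|_{L^2}\lesssim|k|\|g\|+\eps\|S\| .
\]
The boundary condition and the assumption on $r$ give $b_3(t,0)=0$. Thus
$\Phi=\int_0^{x_3}a$ satisfies
$\eps(\pt_t+\lambda)\Phi=-b_3+\int_0^{x_3}\sigma_0$. Define
$I=\re\int q\cdot b_\parallel\bar\Phi\,dx_3$, and test the momentum equation with
$q\bar\Phi$. There is no boundary term because $\Phi(t,0)=0$. We get
\begin{align*}
\eps\Big(\frac d{dt}+2\lambda\Big)I=\re\int\Big(&-q\cdot b_\parallel\bar b_3
+q\cdot b_\parallel\int_0^{x_3}\bar\sigma_0
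+(q\cdot\sigma_\parallel+\eps\pt_tq\cdot b_\parallel)\bar\Phi\\
&+\Pi\cdot(q\bar a+\pt_3q\,\bar\Phi)\Big)\,dx_3 .
\end{align*}
Now use $|\int_0^{x_3}\phi|\le\sqrt{x_3}\,\|\phi\|_{L^2}$ and \eqref{shear}. These
give $|I|\lesssim\|g\|^2$. They also show that the terms after the first
contribute at most
\[
C\big(\la k\ra\|g\|+\eps\|S\|+\kappa^{-1/2}\|g^\perp\|_\nu\big)\|g\|
\lesssim\la k\ra\|g\|^2+\|S\|^2+\kappa D^2 .
\]

\emph{Step 4: conclusion.} The energy $E=E_0-\eps I$ satisfies
$\frac14\|g\|^2\le E\le\|g\|^2$. Subtracting the identity of Step 3 from
\eqref{E0} cancels the singular term and leaves
\[
\frac{dE}{dt}+\frac\lambda2\|g\|^2+cD^2\le C_0\la k\ra\|g\|^2+C\mathcal S .
\]
Take $\Lambda_0=\max\{1,4C_0\}$, integrate in time, and use \eqref{perp}. The last
assertion follows from $|g|_\nu\lesssim|g|_2+|g^\perp|_\nu$ and
$\Lambda\eps^2\le1$.
\end{proof}

\subsection{The $L^\infty$ estimate}

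\begin{proposition}\label{Linf}
We have $\eps\|g\|_Y\lesssim M$.
\end{proposition}

\begin{proof}
Let $B=\|g_\ini\|_Y+\|r\|_Y+\|H/\nu\|_Y+(\kappa\eps)^{-1/2}\sup_t\|g\|$. Use
\eqref{kernel} and the Cauchy--Schwarz inequality in $\xi_{\star3}$. This gives
\[
|Kg|\lesssim\Psi(t,x_3,\xi_\parallel):=\int_{\R^2}
\frac{e^{-c|\xi_\parallel-y|^2}}{|\xi_\parallel-y|^{1/2}}\,
\|g(t,x_3,y,\cdot)\|_{L^2(\R)}\,dy .
\]
The kernel is integrable on $\R^2$, so
$\|\Psi(t)\|_{L^2(dx_3d\xi_\parallel)}\lesssim\|g(t)\|$. Since $\Psi$ does not
depend on $\xi_3$, the change of variables $\xi_3\mapsto x_3-\kappa\eps s\xi_3$
gives, for all $(t,x_3)$,
\[
\big|\mathcal T|Kg|\big|_2
\lesssim\int_0^\infty e^{-cs}\Big(\int\Psi(t-\kappa\eps^2s,x_3-\kappa\eps s\xi_3,\xi_\parallel)^2d\xi\Big)^{1/2}ds
\lesssim\int_0^\infty\frac{e^{-cs}\,ds}{\sqrt{\kappa\eps s}}\,\sup_t\|g\| .
\]
The right side is $O(B)$. Now apply \eqref{duh} with $f=Kg+H$. For $\xi_3<0$ it
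gives $\|\bP_\gamma g\|_Y\lesssim B$, by \eqref{wall}. For all $\xi$ it then gives
$\sup_{t,x_3}|g|_2\lesssim B$.

The kernel \eqref{kernel} is square integrable, so $|Kg|\lesssim|g|_2$ and
$\|Kg(t,\cdot,\xi)\|_Z\lesssim B$. Use this for $|\xi|\le n$, and use
\eqref{Ybounds} with $\nu\gtrsim n$ for $|\xi|>n$:
\[
\|Kg/\nu\|_Y\lesssim e^nB+n^{-1}\|g\|_Y .
\]
For a large fixed $n$, \eqref{transport} gives $\|g\|_Y\lesssim B$. By
\eqref{Ybounds}, Proposition \ref{L2} and $\eps\le\kappa$, we have
$B\lesssim\eps\|g\|_Y+\eps^{-1}M$. Absorbing the first term completes the proof.
\end{proof}

\subsection{The $L^4$ estimate}

\begin{proposition}\label{L4}
We have $\kappa^{1/4}\|g\|_{L^4_\nu}\lesssim M$.
\end{proposition}

\begin{proof}
Let $\rho_j=\int_{|\xi|\le1}\xi_3^j|g|^2d\xi$ for $j=0,1,2$. Then
$|\rho_j|\le\rho_0$ and $\int\rho_0\,dx_3\lesssim M^2$. Multiply \eqref{mode} by
$2\eps\xi_3^j\bar g$, integrate over $|\xi|\le1$, and take real parts. For $j=0,1$
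this gives
\[
\eps\pt_t\rho_j+\pt_3\rho_{j+1}=s_j,\qquad
|s_j|\lesssim\eps\lambda|g|_2^2
+|g|_2\Big(\frac{|g^\perp|_\nu+\eps|g|_\nu}{\kappa\eps}+\eps|S|_2+\frac{|J|_{1/\nu}}\kappa\Big).
\]
By Proposition \ref{L2}, $\|s_j\|_{L^1(dt\,dx_3)}\lesssim\kappa^{-1}M^2$.

Let $R=\int_{x_3}^\infty\rho_0$. Then $0\le R\lesssim M^2$ and
$\eps\pt_tR=\rho_1+\int_{x_3}^\infty s_0$. Test the equation for $\rho_1$ with $1$
and with $R$:
\begin{align*}
\eps\frac d{dt}\int\rho_1\,dx_3&=\rho_2(t,0)+\int s_1\,dx_3,\\
\eps\frac d{dt}\int\rho_1R\,dx_3&=(\rho_2R)(t,0)-\int(\rho_0\rho_2-\rho_1^2)\,dx_3
+\int\Big(s_1R+\rho_1\int_{x_3}^\infty s_0\Big)dx_3 .
\end{align*}
The first identity gives $\int_0^T\rho_2(t,0)\,dt\lesssim\kappa^{-1}M^2$. The
second then gives
\begin{equation}\label{bony}
\int_0^T\!\!\int\mathcal B(g)\,dx_3\,dt\lesssim\kappa^{-1}M^4,
\end{equation}
where
\[
\mathcal B(g)=\rho_0\rho_2-\rho_1^2
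=\frac12\iint_{|\xi|,|\xi_\star|\le1}(\xi_3-\xi_{\star3})^2|g(\xi)|^2|g(\xi_\star)|^2\,d\xi\,d\xi_\star .
\]

We claim that every $f\in L^2(\nu\,d\xi)$ satisfies
\[
|f|_\nu^4\lesssim\mathcal B(f)+|f^\perp|_\nu^4 .
\]
Both sides are homogeneous of degree four. If the claim failed, there would be
$f_n$ with $|f_n|_\nu=1$, $\mathcal B(f_n)\to0$ and $f_n^\perp\to0$. Since $\bP$
has finite rank, a subsequence would converge to some $f=\bP f\ne0$ with
$\mathcal B(f)=0$. But such an $f$ is a nonzero polynomial times $\sm$, so
$\mathcal B(f)>0$. This proves the claim.

Combining the claim with \eqref{bony} and Propositions \ref{L2} and \ref{Linf},
\[
\|g\|_{L^4_\nu}^4\lesssim\kappa^{-1}M^4+\|g\|_Y^2\|g^\perp\|_{L^2_\nu}^2
\lesssim\kappa^{-1}M^4 .\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

Let $\theta=\sqrt{\eps\kappa}+\kappa^{N/2}+\delta$. The hypotheses give
$\theta\le3\kappa^{3/2}$. By \eqref{ansatz}, the initial value of $g$ is
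$g_\ini=f_\ini+g_\mu|_{t=0}$, and $\|g_\ini\|_\bY\lesssim\theta$ by \eqref{errors}.

\medskip\noindent\emph{Existence.}
Given a real $f\in\bX$, let $\mathcal Ff$ be the solution of \eqref{geq} with
initial value $g_\ini$ and with $f$ in place of $g$ on the right side of the
equation. It is obtained by applying Theorem \ref{linear} to each mode, and it is
real by uniqueness. Sum over $k$, and use \eqref{errors} and Lemma \ref{bil}. For
a constant $C_1$ independent of $\Lambda\ge\Lambda_0$,
\begin{align*}
\|\mathcal Ff\|_\bX&\le C_1\big(\theta+\Lambda^{-1/2}\|f\|_\bX+\kappa^{-1}\|f\|_\bX^2\big),\\
\|\mathcal Ff-\mathcal F\tilde f\|_\bX&\le
C_1\big(\Lambda^{-1/2}+\kappa^{-1}\|f\|_\bX+\kappa^{-1}\|\tilde f\|_\bX\big)\|f-\tilde f\|_\bX .
\end{align*}
Fix $\Lambda=\max\{\Lambda_0,16C_1^2\}$; this fixes $T$. Then take $\kappa_0$ so
small that $\Lambda\kappa_0^4\le1$ and $48C_1^2\sqrt{\kappa_0}\le1$. With these
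choices $\mathcal F$ maps the ball $\|f\|_\bX\le2C_1\theta$ into itself and has
Lipschitz constant at most $\frac12$ there. Let $g$ be its fixed point. The
Duhamel formulas for the modes can be summed, since the series converge
absolutely. So $g$ is a mild solution of \eqref{geq}, and \eqref{ansatz} defines a
mild solution $F$ of \eqref{BE}--\eqref{BC}.

\medskip\noindent\emph{Convergence.}
By \eqref{ansatz}, $F-\mu=\eps\sm\,(g-g_\mu)$. Also
$\sqrt{\mu_0/\mu}\lesssim e^{C\eps|\xi|}$. This weight is bounded for
$|\xi|\le1/\eps$. For $|\xi|>1/\eps$ we use the decay in the $Y$ norm. Thus
\[
\frac1\eps\Big\|\frac{F-\mu}{\sqrt\mu}\Big\|_{L^2(\Omega\times\R^3)}
\lesssim\|g_\mu\|_\bY+\sum_k\Big(\|g_k(t)\|+e^{-1/(2\eps)}\|g_k\|_Y\Big)
\lesssim\|g_\mu\|_\bY+\|g\|_\bX\lesssim\theta ,
\]
which is \eqref{rate}.

\medskip\noindent\emph{Nonnegativity.}
Assume $F_\ini\ge0$, and let $f=F/\sm$. Since
$\eps\|G_a+g\|_\bY\lesssim\eps+\theta$, we have
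$|f-\sm|\lesssim\kappa e^{-|\xi|}$. Hence
\[
\kappa\eps^2\pt_tf+\kappa\eps\,\xi\cdot\nabla f+\nu_Ff=\Gamma_+(f,f),
\]
where the collision frequency $\nu_F$ of $F$ is at least $\nu/2$. Put
$f_-=\max\{-f,0\}$ and
$\Theta=\sup_{t,x,\xi}e^{-nt/(\kappa\eps^2)}e^{|\xi|}f_-<\infty$. By
\eqref{kernel} and Lemma \ref{coll}(b),
\[
\Gamma_+(f,f)\ge-2\Gamma_+(|f|,f_-)
\ge-C(1+\kappa\nu)\,\Theta\,e^{nt/(\kappa\eps^2)}e^{-|\xi|}.
\]
Integrate along characteristics, first for $\xi_3\le0$ and then, using
\eqref{BC}, for $\xi_3>0$. This gives $\Theta\le C(n^{-1}+\kappa)\Theta$. For $n$
large and $\kappa_0$ small we conclude that $\Theta=0$. Theorem \ref{main} is
proved. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{coll}]
Write $\mathsf b=|(\xi-\xi_\star)\cdot\omega|$, so that
$\nu=\iint\mathsf b\,\mu_0(\xi_\star)\,d\omega\,d\xi_\star$. Each of the four terms
of $\Gamma(f,g)$ has the form
$\pm\frac12\iint\mathsf b\sqrt{\mu_0(\xi_\star)}\,P\,d\omega\,d\xi_\star$, where $P$
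is one of $f'g'_\star$, $g'f'_\star$, $fg_\star$, $gf_\star$.

(a) By the Cauchy--Schwarz inequality, the square of such a term is at most
$\nu\iint\mathsf b|P|^2d\omega\,d\xi_\star$. Divide by $\nu$ and integrate in
$\xi$. The map $(\xi,\xi_\star)\mapsto(\xi',\xi'_\star)$ preserves $\mathsf b$ and
Lebesgue measure, and $\mathsf b\lesssim\nu(\xi)\nu(\xi_\star)$. This proves the
first bound. The second follows from $Lf=-2\Gamma(\sm,f^\perp)$.

(b) Conservation of energy gives $|\xi|\le|\xi'|+|\xi'_\star|$. Hence
$P\le e^{-|\xi|}$ when $f=g=e^{-|\cdot|}$, which proves the first bound. Next,
$\nu A_{ij}=\hat A_{ij}+KA_{ij}$ and $|KA_{ij}|\lesssim|A_{ij}|_2$, so $A_{ij}$ is
bounded. Let $w_n=e^{\min\{|\xi|,n\}}$ and $\alpha_n=\sup w_n|A_{ij}|<\infty$.
Since $w_n(\xi)\le e^{|\xi-\xi_\star|}w_n(\xi_\star)$, \eqref{kernel} gives
$w_n|A_{ij}|\le C(1+\alpha_n)/\nu$ uniformly in $n$. Outside a fixed ball we have
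$C/\nu\le\frac12$, and inside it $w_n|A_{ij}|\lesssim1$. So $\alpha_n\lesssim1$,
and we let $n\to\infty$.

(c) By linearity we may take $f=\psi\sm$, with $\psi$ a real combination of $1$,
$\xi$, $|\xi|^2$. For small $s$ and $s'$, the function
$\mathcal M=\mu_0e^{su\cdot\xi+s'\psi}$ is a Maxwellian, so
$Q(\mathcal M,\mathcal M)=0$. Applying $\pt_s\pt_{s'}$ at $s=s'=0$ gives
$Q(\mu_0u\cdot\xi,\mu_0\psi)+Q(\mu_0,\mu_0u\cdot\xi\,\psi)=0$, which is the claim.
\end{proof}

\end{document}
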